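\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\odt}{\ensuremath{\mathsf{ODT}}}
\newcommand{\pur}{\ensuremath{\mathsf{Purification}}}
\newcommand{\stsp}{\ensuremath{\mathsf{AdapTSP}}}
\newcommand{\alg}{\ensuremath{\mathsf{CubeRoot}}}
\newcommand{\opt}{\ensuremath{\mathsf{Opt}}}
\newcommand{\sse}{\subseteq}

\title{Approximating Optimal Decision Trees\\ with the Best Possible Leading Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{optimal decision tree} problem, one of $m$ hypotheses is drawn from a known distribution and must be identified by adaptively chosen tests of minimum expected total cost. For arbitrary costs and probabilities, Gupta, Nagarajan and Ravi gave an $O(\log m)$-approximation algorithm, and the best previous ratio is $8(1+\ln m)$, due to Zhuo and Nagarajan. We give a deterministic polynomial-time algorithm with ratio $\ln m-\ln\ln m+13$. The leading constant cannot be improved unless $P=NP$, and the bound is within an additive constant of the best one known for the special case of set cover.

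The main ingredient is a greedy rule: perform the test that maximizes, per unit cost, the expected decrease in the \emph{cube root} of the number of remaining false hypotheses. This rule alone has ratio $\ln m+12$. Its analysis works for any monotone supermodular measure of the remaining uncertainty. It also gives a $(2\ln m+13)$-approximation for identifying the class of the hypothesis, and determines the approximation threshold of adaptive TSP on star metrics.
\end{abstract}

\section{Introduction}

We study the following two identification problems.
\begin{itemize}
\item \emph{Optimal decision tree} (\odt). One of $m$ hypotheses is true, and we know the probability of each. There are $n$ tests, each with a cost and a known outcome under every hypothesis. Tests are performed one at a time, and each choice may depend on the outcomes seen so far. How should they be chosen so as to find the true hypothesis at minimum expected cost?
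\item \emph{Class identification.} The input is the same, except that the hypotheses are partitioned into classes. We may stop as soon as the class of the true hypothesis is known.
\end{itemize}
In medical diagnosis the hypotheses are diseases, and a class is a set of diseases with a common treatment. In average-case active learning~\cite{Das04,GB09} the hypotheses are classifiers and the tests are label queries.

The \odt\ problem is NP-hard~\cite{HR76} and contains weighted set cover~\cite{CPRAM11}. Indeed, if one hypothesis carries all the probability, then the task is to rule out the other $m-1$ as cheaply as possible. So no polynomial-time algorithm has ratio $(1-\epsilon)\ln m$ unless $P=NP$~\cite{Mos15,DS14}. Gupta, Nagarajan and Ravi~\cite{GNR17} matched this up to a constant factor, with the first $O(\log m)$-approximation algorithm for arbitrary costs and probabilities. Simpler algorithms followed~\cite{CLS17,NKN20}, but the constants in all three papers are estimated in~\cite{ZN25} to exceed $100$. The best previous ratio is $8(1+\ln m)$, by Zhuo and Nagarajan~\cite{ZN25}.

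It was not clear which side of this gap should move. Besides set cover, \odt\ also encodes min-sum set cover~\cite{CPRAM11}, whose approximation threshold is $4$~\cite{FLT04}. Existing analyses of the general problem pay a constant factor for the min-sum objective and multiply it by a logarithmic factor for covering. We show that the two losses only need to be added.

\subsection{Our Results and Techniques}

Our main result determines the leading constant for \odt.

\begin{theorem}\label{thm:odt}
There is a deterministic polynomial-time $(\ln m-\ln\ln m+13)$-approximation algorithm for the optimal decision tree problem with arbitrary costs, arbitrary probabilities and any number of outcomes per test. More generally, for each integer $1\le s<m$, the ratio $\ln(m/s)+13$ can be achieved in time $2^s$ times a polynomial in the input size. A purely greedy algorithm achieves the ratio $\ln m+12$.
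\end{theorem}

The greedy bound is smaller than $8(1+\ln m)$ for every $m\ge2$. For set cover with $k$ elements, the best polynomial-time ratio that we know of is $\ln k-\ln\ln k+O(1)$~\cite{Sla97,CKW09}. Improving the first bound in Theorem~\ref{thm:odt} by an unbounded additive term would improve that ratio as well.

We derive Theorem~\ref{thm:odt} from an algorithm for a more general problem, which we call \pur. Here the uncertainty left in a set $V$ of hypotheses is measured by an integer-valued monotone supermodular function $N(V)$. Testing continues until the set of consistent hypotheses has $N(V)=0$. Below, $H$ is the set of all hypotheses.

\begin{theorem}\label{thm:pur}
There is a polynomial-time $(\ln N(H)+13)$-approximation algorithm for \pur.
\end{theorem}

For \odt\ we take $N(V)=|V|-1$. It is natural to give the algorithm a budget of about $\ln N(V)$ times what the optimal tree spends on $V$, and to pay for each test from the decrease in this budget. To carry this out without losing a constant factor, we need a notion of the \emph{benefit} of a test that meets two opposing requirements.

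First, the benefit must be large enough that some test has a cost-to-benefit ratio of at most the conditional expected cost of the optimal tree. The constant here must be exactly $1$. The expected fraction of hypotheses eliminated, which is the criterion of~\cite{ZN25}, is too small for this (see Example~\ref{ex:linear}).

Second, the benefit must be small enough to be paid for. The expected decrease of $\ln N$ does not directly suffice. A test may make most of its progress on hypotheses that are cheap in the optimal tree, and these contribute little to the budget. We cover this deficit with a second potential, which is released whenever a test separates cheap hypotheses from expensive ones. Its initial value is only a constant times the optimum. This argument needs the benefit to be bounded and to stay a little below the logarithm.

Both requirements are met if we assign benefit $3(1-\nu^{1/3})$ to an outcome that multiplies $N$ by $\nu$. The first then reduces to the AM--GM inequality for three numbers, and the second to completing a square.

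We also record two consequences. The second concerns the adaptive traveling salesman problem (\stsp) of~\cite{GNR17}, whose definition we recall in Section~\ref{sec:apps}.

\begin{theorem}\label{thm:apps}
There are polynomial-time algorithms with ratio $2\ln m+13$ for class identification, and with ratio $\ln m-\ln\ln m+15$ for \stsp\ with $m$ scenarios on a weighted star centered at the root.
\end{theorem}

The leading constant for \stsp\ on stars is again optimal unless $P=NP$. We do not improve the bounds of~\cite{GNR17} for general metrics.

\medskip\noindent\textbf{Paper Outline:} Section~\ref{sec:prelim} has the definitions. The algorithm for \pur\ is presented and analyzed in Section~\ref{sec:pur}. We specialize it to \odt\ in Section~\ref{sec:odt}, and prove Theorem~\ref{thm:apps} in Section~\ref{sec:apps}. The known reduction from set cover is reproduced in Appendix~\ref{app:hard}.

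\subsection{Other Related Work}

Special cases of \odt\ have a long history~\cite{KPB99,Das04,GB09,CPRAM11,AH12}, which is tabulated in~\cite{ZN25}. Adler and Heeringa~\cite{AH12} achieved leading constant $1$ for binary tests and uniform probabilities. For multiway tests, the results of~\cite{ACN24} give about $4\ln m$ under uniform probabilities. Those of~\cite{EKM21} give about $2\ln(1/p_{\min})$ under uniform costs, where $p_{\min}$ is the smallest probability. Theorem~\ref{thm:odt} improves the leading constant in both cases. For binary tests with uniform costs \emph{and} uniform probabilities, the set cover barrier does not apply, and Li, Liang and Mussmann~\cite{LLM20} proved a ratio of $O(\log m/\log\log m)$. Szyfelbein~\cite{Szy26} recently gave a simple algorithm with ratio $7.3\log_2 m$ for the average cost and, simultaneously, $3.65\log_2m$ for the worst-case cost. For class identification, Cicalese, Laber and Saettler~\cite{CLS17} gave an $O(\log m)$-approximation for both objectives at once.

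Several of our ingredients come from earlier work. Monotone supermodular impurity functions were used by Nan, Wang and Saligrama~\cite{NWS15} for the worst-case cost. Summing a local bound over all nodes of the optimal tree is in the spirit of~\cite{AH12}. Working with the probability that the optimal solution is unfinished at time $t$ goes back at least to min-sum set cover~\cite{FLT04}, and is central to~\cite{ACN24,ZN25}. Stopping a greedy algorithm early and finishing by dynamic programming is the method of Cygan, Kowalik and Wykurz~\cite{CKW09} for set cover. To our knowledge, the cube-root rule, Lemma~\ref{lem:price} and the potential~\eqref{eq:phi} are new.

\section{Preliminaries}\label{sec:prelim}

Let $H$ be a set of $m\ge2$ hypotheses with probabilities $p_h\ge0$ that sum to one, and write $p(V)=\sum_{h\in V}p_h$. Each test $e$ has a cost $c_e\ge0$ and an outcome $e(h)$ for every $h\in H$. All costs and probabilities are rational. The \emph{parts} of a set $V\sse H$ under $e$ are the nonempty sets of the form $\{h\in V:e(h)=o\}$. We say that $e$ \emph{splits} $V$ if there are at least two parts. We write $a^+=\max\{a,0\}$.

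\begin{definition}[Decision Tree]
A decision tree is a rooted tree in which each node $a$ has a set $H_a\sse H$, equal to $H$ at the root. Each internal node $a$ is labeled by a test $e_a$, and the sets of its children are the parts of $H_a$ under $e_a$. The cost of a hypothesis $h$ is the sum of $c_{e_a}$ over the internal nodes $a$ with $h\in H_a$. The cost of the tree is the expectation of this sum when $h$ is drawn from $p$.
\end{definition}

\begin{definition}[Optimal Decision Tree]
In \odt\ we seek a decision tree of minimum cost such that $|H_a|=1$ at every leaf $a$.
\end{definition}

\begin{definition}[Purification]
An \emph{impurity function} is a map $N:2^H\to\mathbb Z_{\ge0}$ with $N(\emptyset)=0$ that is nondecreasing under inclusion and supermodular, that is,
\[N(A)+N(B)\le N(A\cup B)+N(A\cap B)\qquad\text{for all }A,B\sse H.\]
In \pur\ we are given an impurity function that can be evaluated in polynomial time, with $N(H)\ge1$. We seek a decision tree of minimum cost such that $N(H_a)=0$ at every leaf $a$.
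\end{definition}

We always assume that a feasible tree exists. Then every set $V$ with $N(V)>0$ is split by some test, since otherwise all of $V$ would reach the same leaf. The following two properties are immediate from the definition of an impurity function:
\begin{align}
\textstyle\sum_i N(V_i)&\le N(V) &&\text{for every partition $\{V_i\}$ of $V$,}\label{eq:superadd}\\
N(U)-N(U\cap W)&\le N(V)-N(W) &&\text{for all $U,W\sse V$.}\label{eq:supermod}
\end{align}

\paragraph{The optimal tree} Fix an optimal tree $T^*$. Let $C_h$ be the cost of hypothesis $h$ in $T^*$, so that $\opt=\sum_h p_hC_h$. For a set $V$ with $p(V)>0$ and for $t\ge0$, define
\[z_V(t):=\frac{p(\{h\in V:C_h>t\})}{p(V)}.\]
This is a nonincreasing step function that is eventually zero, and
\begin{equation}\label{eq:tail}
p(V)\int_0^\infty z_V(t)\,dt=\sum_{h\in V}p_hC_h .
\end{equation}

\section{Approximation Algorithm for the Purification Problem}\label{sec:pur}

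Call a set $V\sse H$ \emph{active} if $p(V)>0$ and $N(V)>0$. Given an active set $V$ and a test $e$ with parts $V_1,\dots,V_r$, let
\begin{equation}\label{eq:benefit}
x_i:=\frac{p(V_i)}{p(V)},\qquad \nu_i:=\frac{N(V_i)}{N(V)},\qquad
b(e,V):=3\sum_{i=1}^r x_i\bigl(1-\nu_i^{1/3}\bigr).
\end{equation}
We have $\sum_ix_i=1$, and $\sum_i\nu_i\le1$ by~\eqref{eq:superadd}. We call $b(e,V)\ge0$ the \emph{benefit} of $e$. It is three times the expected relative decrease in $N^{1/3}$. The \emph{price} at $V$ is
\[\theta(V):=\min\left\{\frac{c_e}{b(e,V)}\;:\;b(e,V)>0\right\}.\]

Our algorithm is Algorithm~\ref{alg:main}, started at $V=H$. It has two parameters. The integer $s\ge1$ says when to switch to an exact method; for $s=1$ this never happens. The number $\rho\ge1$ allows for rounding errors in the cube roots. We put $\delta:=0$ if $s=1$ and $\delta:=1$ otherwise.

\begin{algorithm}[ht]
\caption{$\alg(V)$}\label{alg:main}
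\begin{algorithmic}[1]
\STATE\label{st:done} If $N(V)=0$, stop.
\STATE\label{st:null} If $p(V)=0$, perform arbitrary tests that split the current set until its impurity is zero, and stop.
\STATE\label{st:exact} If $N(V)<s$, follow an optimal decision tree for the hypotheses in $V$, and stop.
\STATE\label{st:greedy} \textbf{choose} a test $e$ with $b(e,V)>0$ and $c_e\le\rho\cdot\theta(V)\cdot b(e,V)$.
\STATE \textbf{perform} $e$, and \textbf{run} $\alg(V_i)$ on the part $V_i$ that matches the outcome.
\end{algorithmic}
\end{algorithm}

This section proves the following guarantee.

\begin{theorem}\label{thm:greedy}
For $1\le s\le N(H)$, the tree defined by \alg\ is feasible and has cost at most
\[\rho\cdot\left(\ln\frac{N(H)}{s}+12+\delta\right)\cdot\opt .\]
\end{theorem}

The proof rests on one lemma. It says that the price is at most the conditional expected cost of $T^*$, and that this remains true when the costs $C_h$ are truncated at twice the price.

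\begin{lemma}\label{lem:price}
For every active set $V$, some test has positive benefit, and $\theta:=\theta(V)$ satisfies
\[\int_0^{2\theta}z_V(t)\,dt\;\ge\;\theta .\]
\end{lemma}

In Subsection~\ref{sub:pot} we deduce Theorem~\ref{thm:greedy} from this lemma. Subsection~\ref{sub:price} reduces the lemma to a numerical inequality, which is proved in Subsection~\ref{sub:ineq}.

\paragraph{Note on reading this section:} For \odt\ it is enough to keep in mind $N(V)=(|V|-1)^+$. The simplest case is $s=\rho=1$.

\subsection{Paying for the Tests using a Potential}\label{sub:pot}

Define
\[
\Lambda(V):=\begin{cases}\delta+6+\ln\bigl(N(V)/s\bigr)&\text{if }N(V)\ge s,\\ \delta&\text{if }N(V)<s.\end{cases}
\]
The potential of a set $V$ with $p(V)>0$ is
\begin{equation}\label{eq:phi}
\Phi(V):=p(V)\int_0^\infty\Bigl[\Lambda(V)\,z_V(t)+6\,z_V(t)\bigl(1-z_V(t)\bigr)\Bigr]dt,
\end{equation}
and $\Phi(V):=0$ if $p(V)=0$. The first term is the covering budget. The second is six times the conditional variance of the indicator of $C_h>t$, and it accounts for the min-sum objective. By~\eqref{eq:tail},
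\begin{equation}\label{eq:sandwich}
\Lambda(V)\sum_{h\in V}p_hC_h\;\le\;\Phi(V)\;\le\;\bigl(\Lambda(V)+6\bigr)\sum_{h\in V}p_hC_h .
\end{equation}

\paragraph{Analysis} We first show that the decrease in potential pays for the benefit of any test at the current price.

\begin{claim}\label{cl:drop}
Let $V$ be active with $N(V)\ge s$, and let $e$ be any test, with parts $V_1,\dots,V_r$. Then
\[\Phi(V)-\sum_i\Phi(V_i)\;\ge\;p(V)\cdot\theta(V)\cdot b(e,V).\]
\end{claim}
\begin{proof}
Parts with $x_i=0$ contribute to neither side, so all sums below run over the parts with $x_i>0$. Write $\theta=\theta(V)$, $z=z_V(t)$ and $z_i=z_{V_i}(t)$. Let $\lambda_i:=6(1-\nu_i^{1/6})$, which lies in $[0,6]$. We have
\[\Lambda(V)-\Lambda(V_i)\ge\lambda_i .\]
Indeed, if $N(V_i)<s$ then the left side is at least $6$. Otherwise it equals $-6\ln\nu_i^{1/6}$, and we use $-\ln u\ge1-u$.

Since $z=\sum_ix_iz_i$, we also have
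\[z(1-z)-\sum_ix_iz_i(1-z_i)=\sum_ix_i(z_i-z)^2.\]
Combining these two facts,
\[
\Phi(V)-\sum_i\Phi(V_i)\;\ge\;p(V)\sum_ix_i\int_0^\infty\bigl[\lambda_iz_i+6(z_i-z)^2\bigr]dt .
\]
The integrand is nonnegative, so we may restrict the integral to $[0,2\theta]$. Completing the square gives
\[\lambda_iz_i+6(z_i-z)^2=\lambda_iz+\lambda_i(z_i-z)+6(z_i-z)^2\;\ge\;\lambda_iz-\frac{\lambda_i^2}{24}.\]
By Lemma~\ref{lem:price}, the $i$th integral is therefore at least
\[
\theta\left(\lambda_i-\frac{\lambda_i^2}{12}\right)
=\theta\cdot3\bigl(1-\nu_i^{1/6}\bigr)\bigl(1+\nu_i^{1/6}\bigr)
=\theta\cdot3\bigl(1-\nu_i^{1/3}\bigr).
\]
Multiplying by $p(V)x_i$ and summing over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
By Lemma~\ref{lem:price}, Step~\ref{st:greedy} can always be carried out. A test with positive benefit splits $V$, so the algorithm terminates, and it stops only at sets of impurity zero.

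Let $A(V)$ be the sum over $h\in V$ of $p_h$ times the cost that $\alg(V)$ incurs under $h$. We show that $A(V)\le\rho\,\Phi(V)$, by induction on $|V|$. If the call stops in Step~\ref{st:done} or~\ref{st:null}, then $A(V)=0$.

If it stops in Step~\ref{st:exact}, then $s>1$ and $\Lambda(V)=1$. Because $N$ is monotone, the restriction of $T^*$ to $V$ is feasible for $V$. Hence $A(V)\le\sum_{h\in V}p_hC_h\le\Phi(V)$ by~\eqref{eq:sandwich}.

Otherwise, let $e$ be the test chosen in Step~\ref{st:greedy}. By induction and Claim~\ref{cl:drop},
\[
A(V)=p(V)\,c_e+\sum_iA(V_i)\;\le\;\rho\Bigl(p(V)\,\theta(V)\,b(e,V)+\sum_i\Phi(V_i)\Bigr)\;\le\;\rho\,\Phi(V).
\]
Finally, $\Phi(H)\le(\Lambda(H)+6)\cdot\opt$ by~\eqref{eq:sandwich}, which is the stated bound.
\end{proof}

\paragraph{Running time} Every test performed in the greedy phase splits the current set, so Step~\ref{st:greedy} is executed at fewer than $m$ nodes of the tree. Each number $1-\nu_i^{1/3}$ is either zero, which can be checked exactly, or at least $(1-\nu_i)/3\ge 1/(3N(H))$. Thus cube roots computed to $O(\log(N(H)/\eta))$ bits give every benefit with relative error at most $\eta/3$. So Step~\ref{st:greedy} takes polynomial time with $\rho=1+\eta$, for any inverse-polynomial $\eta\le 1$. Taking $s=1$ and $\eta\le1/(12+\ln N(H))$ in Theorem~\ref{thm:greedy} proves Theorem~\ref{thm:pur}.

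\subsection{Bounding the Price using the Optimal Tree}\label{sub:price}

Here we prove Lemma~\ref{lem:price}. Fix an active set $V$. For $U\sse V$, define
\[
q(U):=\frac{p(U)}{p(V)},\qquad
\kappa(U):=\min\left\{q(U),\frac{N(U)}{N(V)}\right\},\qquad
f(U):=q(U)\,\kappa(U).
\]
Then $f(V)=1$ and $f(U)\le q(U)^2$. Also, $f(U)=0$ whenever $N(U)=0$. So the sum of $f$ falls from $1$ to $0$ as $T^*$ breaks $V$ into pieces. We will bound the decrease at each node of $T^*$ by the benefit that the node's test would have on \emph{all} of $V$. For this we need the following inequality.

\begin{lemma}\label{lem:ineq}
Let $x_1,\dots,x_r$ and $\nu_1,\dots,\nu_r$ be nonnegative, with $\sum_ix_i=1$ and $\sum_i\nu_i\le1$. Let $w_i:=\min\{x_i,\nu_i\}$, and suppose that $\omega:=\max_iw_i<1$. Then
\[
1-(1-\omega)\sum_i\frac{x_iw_i}{1-w_i}\;\le\;3\sum_ix_i\bigl(1-\nu_i^{1/3}\bigr).
\]
\end{lemma}

\begin{claim}\label{cl:node}
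Let $e$ be a test whose parts on $V$ are $V_1,\dots,V_r$. For every $U\sse V$,
\[f(U)-\sum_if(U\cap V_i)\;\le\;q(U)\cdot b(e,V).\]
\end{claim}
\begin{proof}
If $q(U)=0$, both sides vanish. Otherwise, let $x_i,\nu_i$ be as in~\eqref{eq:benefit}, let $w_i,\omega$ be as in Lemma~\ref{lem:ineq}, and put
\[y_i:=\frac{q(U\cap V_i)}{q(U)},\qquad d_i:=\kappa(U)-\kappa(U\cap V_i).\]
Then $\sum_iy_i=1$, and the left side of the claim equals $q(U)\sum_iy_id_i$. So we must show that $\sum_iy_id_i\le b(e,V)$.

In passing from $U$ to $U\cap V_i$, the first argument of the minimum defining $\kappa$ decreases by at most $1-x_i$. By~\eqref{eq:supermod}, the second decreases by at most $1-\nu_i$. Hence
\begin{equation}\label{eq:d}
0\le d_i\le\max\{1-x_i,1-\nu_i\}=1-w_i .
\end{equation}
Moreover $d_i\le\kappa(U)\le q(U)$, so
\begin{equation}\label{eq:yd}
y_id_i\le q(U\cap V_i)\le x_i .
\end{equation}

Suppose that $\omega=w_j=1$ for some $j$. Then $d_j=0$ by~\eqref{eq:d}, and $x_i=0$ for all $i\ne j$. So $\sum_iy_id_i=0$ by~\eqref{eq:yd}, and we are done. Otherwise let $\alpha:=1-\omega>0$. Then
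\begin{align*}
\sum_iy_id_i
&\le\alpha+\sum_{i:\,d_i>\alpha}y_id_i\left(1-\frac{\alpha}{d_i}\right)
\;\le\;\alpha+\sum_ix_i\left(1-\frac{\alpha}{1-w_i}\right)
\;=\;1-\alpha\sum_i\frac{x_iw_i}{1-w_i}.
\end{align*}
The first inequality uses $\sum_iy_i=1$. The second uses~\eqref{eq:d} and~\eqref{eq:yd}; the terms added to the sum are nonnegative because $1-w_i\ge\alpha$. By Lemma~\ref{lem:ineq}, the last expression is at most $b(e,V)$.
\end{proof}

Next we add up Claim~\ref{cl:node} over the top portion of the optimal tree. Let
\[F(t):=\int_0^tz_V(u)\,du=\sum_{h\in V}\frac{p_h}{p(V)}\min\{C_h,t\}.\]

\begin{claim}\label{cl:sum}
Some test has positive benefit on $V$, and $F(t)\ge\theta(V)\cdot\bigl(1-z_V(t)^2\bigr)$ for all $t\ge0$.
\end{claim}
\begin{proof}
For a node $a$ of $T^*$, let $U_a:=V\cap H_a$. Call an internal node $a$ \emph{early} if the tests on the path from the root to $a$, including $e_a$, have total cost at most $t$. Every ancestor of an early node is early. Let $B$ be the set of nodes that are not early but whose proper ancestors all are. The sets $U_a$ with $a\in B$ are disjoint.

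Apply Claim~\ref{cl:node} with $U=U_a$ and $e=e_a$ at every early node $a$. The left sides telescope, and we obtain
\[\sum_{a\text{ early}}q(U_a)\,b(e_a,V)\;\ge\;1-\sum_{a\in B}f(U_a).\]
If $a\in B$ is a leaf, then $N(U_a)\le N(H_a)=0$, so $f(U_a)=0$. If $a\in B$ is internal, then $C_h>t$ for every $h\in U_a$. Hence the values $q(U_a)$ of the internal nodes in $B$ add up to at most $z_V(t)$. Since $f(U_a)\le q(U_a)^2$, it follows that
\begin{equation}\label{eq:early}
\sum_{a\text{ early}}q(U_a)\,b(e_a,V)\;\ge\;1-z_V(t)^2 .
\end{equation}
For large $t$ the right side is $1$, so some test has positive benefit and $\theta(V)$ is well defined.

Every test $e$ satisfies $c_e\ge\theta(V)\,b(e,V)$. Also, the early tests on the path of a hypothesis $h$ cost at most $\min\{C_h,t\}$ in total. Therefore
\[F(t)\;\ge\;\sum_{a\text{ early}}q(U_a)\,c_{e_a}\;\ge\;\theta(V)\sum_{a\text{ early}}q(U_a)\,b(e_a,V),\]
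and the claim follows from~\eqref{eq:early}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
It remains to show that $F(2\theta)\ge\theta$. We may assume $\theta>0$. Suppose that $F(2\theta)<\theta$. Then $R(t):=\theta-F(t)$ is positive, continuous and piecewise linear on $[0,2\theta]$. By Claim~\ref{cl:sum}, $z_V(t)\ge\sqrt{R(t)/\theta}$ on this interval. So at all but finitely many points,
\[\frac{d}{dt}\sqrt{R(t)}=-\frac{z_V(t)}{2\sqrt{R(t)}}\le-\frac1{2\sqrt\theta}.\]
Integrating gives $\sqrt{R(2\theta)}\le\sqrt\theta-2\theta/(2\sqrt\theta)=0$, a contradiction.
\end{proof}

\subsection{Proof of the Numerical Inequality}\label{sub:ineq}

Here we prove Lemma~\ref{lem:ineq}. Adding an index with $x_i=0$ changes neither side, so we may assume that $\sum_i\nu_i=1$. The left side of the lemma equals
\begin{equation}\label{eq:lhs}
\sum_ix_i(1-w_i)+\sum_iE_i,\qquad\text{where}\quad E_i:=\frac{x_iw_i(\omega-w_i)}{1-w_i}\ge0 .
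\end{equation}
We first rewrite the bound so that it can be checked one index at a time.

\begin{claim}\label{cl:transfer}
$\sum_ix_i(1-w_i)\le\sum_i(1-x_i)\max\{x_i,\nu_i\}$.
\end{claim}
\begin{proof}
After subtracting $\sum_ix_i(1-x_i)$ from both sides, the claim reads
\[\sum_ix_i(x_i-\nu_i)^+\le\sum_i(1-x_i)(\nu_i-x_i)^+ .\]
Since $x$ and $\nu$ have the same sum, $\Delta:=\sum_i(x_i-\nu_i)^+$ equals $\sum_i(\nu_i-x_i)^+$. If $\Delta=0$, both sides vanish. Otherwise, choose $j$ to maximize $x_j$ subject to $x_j>\nu_j$. The left side is at most $x_j\Delta$. Every index $i$ with $\nu_i>x_i$ differs from $j$, and so has $1-x_i\ge x_j$. Thus the right side is at least $x_j\Delta$.
\end{proof}

\begin{claim}\label{cl:amgm}
For every $i$, we have $(1-x_i)\max\{x_i,\nu_i\}+E_i\le3x_i\bigl(1-\nu_i^{1/3}\bigr)+\nu_i-x_i$.
\end{claim}
\begin{proof}
We drop the subscript $i$. If $x=0$, both sides equal $\nu$. For $x>0$, the claim is equivalent to $Q\ge3\nu^{1/3}$, where
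\[Q:=3-\frac{(1-x)\max\{x,\nu\}+x-\nu}{x}-\frac Ex .\]
If $E>0$, then $\omega>w$, so $\omega=w_j$ for some $j\ne i$. This implies $\omega\le1-\max\{x,\nu\}$, and hence $0<\omega-w\le1-x-\nu$. In that case $x+\nu<1$ and
\[\frac Ex\le\frac{w(1-x-\nu)}{1-w}.\]
There are now four cases.
\begin{itemize}
\item If $x\le\nu$ and $E=0$, then $Q=1+1+\nu$.
\item If $x\le\nu$ and $E>0$, then $E/x\le x-\frac{x\nu}{1-x}$, so
\[Q=2+\nu-\frac Ex\;\ge\;1+(1-x)+\frac{\nu}{1-x}.\]
\item If $x>\nu$ and $E=0$, then $Q=1+x+\frac\nu x$.
\item If $x>\nu$ and $E>0$, then $E/x\le\nu-\frac{x\nu}{1-\nu}$, so
\[Q=1+x+\frac\nu x-\frac Ex\;\ge\;(1-\nu)+\frac{x}{1-\nu}+\frac\nu x .\]
\end{itemize}
In each case $Q$ is at least a sum of three nonnegative numbers whose product is $\nu$. By the AM--GM inequality, $Q\ge3\nu^{1/3}$.
\end{proof}

Sum Claim~\ref{cl:amgm} over $i$ and use $\sum_i(\nu_i-x_i)=0$. Together with~\eqref{eq:lhs} and Claim~\ref{cl:transfer}, this gives Lemma~\ref{lem:ineq}. The proof of Theorem~\ref{thm:greedy} is now complete.

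\section{Optimal Decision Tree Problem}\label{sec:odt}

We now prove Theorem~\ref{thm:odt}. Let $N(V):=(|V|-1)^+$. Adding a new hypothesis increases $N$ by $0$ if $V$ is empty and by $1$ otherwise. These increments are nonnegative and nondecreasing in $V$, so $N$ is an impurity function. The resulting instance of \pur\ is exactly \odt, and $N(H)=m-1$.

Run \alg\ with $\rho=1+1/(13m^2)$. Since $13+\ln(m-1)\le13m$, the factor $\rho$ adds at most $1/m\le\ln m-\ln(m-1)$ to the ratio in Theorem~\ref{thm:greedy}. So the ratio is at most $\ln m+12$ for $s=1$, and at most $\ln(m/s)+13$ for every $1\le s<m$.

Step~\ref{st:exact} is applied to at most $m$ sets $V$, each of size at most $s$. For $W\sse V$, let $D(W)$ be the minimum cost, weighted by $p$, of identifying the hypotheses in $W$. Then $D(W)=0$ if $|W|=1$, and otherwise
\[D(W)=\min_{e\text{ splits }W}\Bigl\{p(W)\,c_e+\sum_iD(W_i)\Bigr\},\]
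where the $W_i$ are the parts of $W$ under $e$. This recurrence finds an optimal tree for $V$ in time $2^s$ times a polynomial. For $s=\lceil\ln m\rceil$ the running time is polynomial and the ratio is at most $\ln m-\ln\ln m+13$. This proves Theorem~\ref{thm:odt}.

\paragraph{The linear rule} The algorithm of~\cite{ZN25} chooses a test that maximizes the expected number of eliminated hypotheses per unit cost. The next example shows that no analysis of that rule could give a leading constant below $2$.

\begin{example}\label{ex:linear}
Hypotheses $1,\dots,k$ have probability $1/k$ each, and hypotheses $k+1,\dots,m$ have probability zero. For each $v$ there is a binary test that is positive only under hypothesis $v$. It costs $1$ if $v\le k$, and $k/(v+k)$ if $v>k$. Performing tests $1,\dots,k$ in order shows that $\opt\le(k+1)/2$.

Suppose that the consistent hypotheses are $1,\dots,v$, with $v>k$. Each of the first $k$ tests eliminates $(v+k-2)/k$ hypotheses per unit cost in expectation. Test $v$ is the best of the others and eliminates $(v+k)/k$ per unit cost. So the linear rule performs the tests $m,m-1,\dots,k+1$, at a cost of at least $k\ln\frac{m}{2k+1}$. For $k=\lceil\ln m\rceil$, this is at least $(2-o(1))\ln m\cdot\opt$.
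\end{example}

\section{Class Identification and Adaptive TSP on Stars}\label{sec:apps}

This section proves Theorem~\ref{thm:apps}.

\paragraph{Class identification} As in~\cite{CLS17,NWS15}, let $N(V)$ be the number of pairs of hypotheses in $V$ that lie in different classes. Adding a hypothesis $h$ increases $N$ by the number of members of $V$ outside the class of $h$. This number is nondecreasing in $V$, so $N$ is an impurity function. It vanishes exactly on the sets contained in one class. If $N(H)=0$, no test is needed. Otherwise, since $N(H)\le m^2$, Theorem~\ref{thm:pur} gives the ratio $2\ln m+13$.

\paragraph{Adaptive TSP} An instance of \stsp~\cite{GNR17} consists of a metric $d$ with a root $r$, and $m$ distinct vertex sets with probabilities, called scenarios. One scenario is realized, and visiting a vertex reveals whether it belongs to that scenario. The goal is an adaptive tour from $r$ of minimum expected length that, under every scenario, visits all vertices of that scenario. In the related \emph{isolation} problem, the tour only has to determine the scenario.

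Gupta, Nagarajan and Ravi~\cite{GNR17} showed that an $\alpha$-approximation for isolation gives an $(\alpha+\frac32)$-approximation for \stsp\ on the same metric. They also observed that isolation on a star centered at $r$ is an instance of \odt: the scenarios are the hypotheses, and vertex $v$ is a binary test of cost $2d(r,v)$. By Theorem~\ref{thm:odt}, \stsp\ on such stars can be approximated within $\ln m-\ln\ln m+15$.

\section{Concluding Remarks}

Arbitrary probabilities and adaptivity do not raise the approximation threshold above that of set cover: for optimal decision trees it is $(1+o(1))\ln m$, and a greedy rule attains it. Three questions remain. For class identification, we do not know the right leading constant, which lies between $1$ and $2$. For \stsp\ on general metrics with $n$ vertices, we have not improved the $O(\log^2n\log m)$ ratio of~\cite{GNR17}; as shown there, an improvement would carry over to the group Steiner tree problem. Finally, our results do not decide whether \odt\ with uniform costs and probabilities has a polynomial-time constant-factor approximation.

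\begin{thebibliography}{CPR$^+$11}\small

\bibitem[ACN24]{ACN24} H.~Al-Thani, Y.~Cui and V.~Nagarajan. Minimum cost adaptive submodular cover. arXiv preprint, 2024 version.

\bibitem[AH12]{AH12} M.~Adler and B.~Heeringa. Approximating optimal binary decision trees. \emph{Algorithmica}, 62, 2012.

\bibitem[CKW09]{CKW09} M.~Cygan, \L.~Kowalik and M.~Wykurz. Exponential-time approximation of weighted set cover. \emph{Information Processing Letters}, 109, 2009. See also arXiv:0810.4934.

\bibitem[CLS17]{CLS17} F.~Cicalese, E.~Laber and A.~Saettler. Decision trees for function evaluation: simultaneous optimization of worst and expected cost. \emph{Algorithmica}, 79, 2017. arXiv:1309.2796.

\bibitem[CPR$^+$11]{CPRAM11} V.~Chakaravarthy, V.~Pandit, S.~Roy, P.~Awasthi and M.~Mohania. Decision trees for entity identification: approximation algorithms and hardness results. \emph{ACM Transactions on Algorithms}, 7, 2011.

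\bibitem[Das04]{Das04} S.~Dasgupta. Analysis of a greedy active learning strategy. In \emph{NIPS}, 2004.

\bibitem[DS14]{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem[EKM21]{EKM21} H.~Esfandiari, A.~Karbasi and V.~Mirrokni. Adaptivity in adaptive submodularity. In \emph{COLT}, 2021.

\bibitem[FLT04]{FLT04} U.~Feige, L.~Lov\'asz and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 40, 2004.

\bibitem[GB09]{GB09} A.~Guillory and J.~Bilmes. Average-case active learning with costs. In \emph{ALT}, 2009. arXiv:0905.2997.

\bibitem[GNR17]{GNR17} A.~Gupta, V.~Nagarajan and R.~Ravi. Approximation algorithms for optimal decision trees and adaptive TSP problems. \emph{Mathematics of Operations Research}, 42, 2017. arXiv:1003.0722.

\bibitem[HR76]{HR76} L.~Hyafil and R.~Rivest. Constructing optimal binary decision trees is NP-complete. \emph{Information Processing Letters}, 5, 1976.

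\bibitem[KPB99]{KPB99} S.~R.~Kosaraju, T.~Przytycka and R.~Borgstrom. On an optimal split tree problem. In \emph{WADS}, 1999.

\bibitem[LLM20]{LLM20} R.~Li, P.~Liang and S.~Mussmann. A tight analysis of greedy yields subexponential time approximation for uniform decision tree. In \emph{SODA}, 2020. arXiv:1906.11385.

\bibitem[Mos15]{Mos15} D.~Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. \emph{Theory of Computing}, 11, 2015.

\bibitem[NKN20]{NKN20} F.~Navidi, P.~Kambadur and V.~Nagarajan. Adaptive submodular ranking and routing. \emph{Operations Research}, 68, 2020. arXiv:1606.01530.

\bibitem[NWS15]{NWS15} F.~Nan, J.~Wang and V.~Saligrama. Feature-budgeted random forest. In \emph{ICML}, 2015. arXiv:1502.05925.

\bibitem[Sla97]{Sla97} P.~Slav\'ik. A tight analysis of the greedy algorithm for set cover. \emph{Journal of Algorithms}, 25, 1997.

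\bibitem[Szy26]{Szy26} M.~Szyfelbein. Simpler logarithmic approximation algorithms for the optimal decision tree and adaptive set cover. arXiv:2604.12036, 2026.

\bibitem[ZN25]{ZN25} Z.~Zhuo and V.~Nagarajan. A simple approximation algorithm for optimal decision tree. arXiv:2505.15641, 2025.

\end{thebibliography}

\appendix
\section{Hardness of Approximation}\label{app:hard}

The following reduction is essentially that of~\cite{CPRAM11,GNR17}. We include it to make clear that it loses nothing in the ratio.

\begin{theorem}\label{thm:hard}
Let $\alpha$ be nondecreasing. An $\alpha(m)$-approximation algorithm for \odt, or for \stsp\ on stars, gives an $\alpha(k+1)$-approximation algorithm for weighted set cover with $k$ elements. Hence, for every fixed $\epsilon>0$, neither problem has a polynomial-time algorithm with ratio $(1-\epsilon)\ln m$ for all large $m$, unless $P=NP$.
\end{theorem}
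\begin{proof}
Take a feasible set cover instance on the elements $1,\dots,k$. After deleting duplicates, we may assume that no two elements belong to exactly the same sets. Create hypotheses $0,1,\dots,k$ with $p_0=1$. For each set $S$, create a binary test that is positive exactly on the elements of $S$ and whose cost is the weight of $S$. Any two hypotheses are distinguished by some test.

In a feasible tree, the tests on the path of hypothesis $0$ form a set cover, whose weight is at most the cost of the tree. Conversely, given a cover, we can perform its tests first and continue with the remaining tests only after a positive outcome. This gives a feasible tree whose cost is the weight of the cover.

For \stsp, use a star with one leaf per set, at a distance from the root equal to half the weight of that set. Scenario $0$ is empty and has probability one. Scenario $u\ge1$ consists of the leaves whose sets contain $u$. If the tour under scenario $0$ missed all of these leaves, then the same tour would be followed under scenario $u$, which is infeasible. So the tour under scenario $0$ visits a cover. The converse is as before.

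The last statement follows because, for every fixed $\epsilon>0$, it is NP-hard to approximate set cover within $(1-\epsilon)\ln k$~\cite{Mos15,DS14}.
\end{proof}

Zero probabilities are not essential here. Suppose that the weights are positive integers with total $W$. Spreading probability $1/(kW)$ evenly over the hypotheses $1,\dots,k$ changes the ratio in the reduction by a factor of only $1+O(1/k)$.

\end{document}
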